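# The sets of Chekanov polynomials of Legendrian knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melvin and Shrestha proved that a prime Legendrian knot can have any number of Chekanov polynomials. We determine exactly which sets of polynomials occur: the only restrictions are Sabloff duality and equality of Euler characteristics. Every finite set satisfying these restrictions is realized in infinitely many hyperbolic knot types, over all fields simultaneously. The same construction shows that deciding whether a Legendrian knot has an augmentation is NP-complete.

## 1. Introduction

Let $K$ be a Legendrian knot of rotation number zero in standard contact $\mathbb R^3$, and let $\mathbb F$ be a field. Each $\mathbb Z$-graded augmentation $\varepsilon$ of the Chekanov–Eliashberg algebra of $K$ to $\mathbb F$ defines a linearized contact homology [C]. Its Poincaré polynomial $P_\varepsilon(t)$ is a *Chekanov polynomial* of $K$.

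Sabloff duality says that $P_\varepsilon(t)-t$ is invariant under $t\mapsto t^{-1}$ ([Sa] over $\mathbb F_2$, [EES] in general; see [LN, §2.1]). Moreover $P_\varepsilon(-1)=tb(K)$, which is odd. Hence
$$P_\varepsilon(t)=t+p_\varepsilon(t)+p_\varepsilon(t^{-1}),\qquad p_\varepsilon\in\mathbb Z_{\ge0}[t],\qquad p_\varepsilon(-1)=\tfrac12\bigl(tb(K)+1\bigr).\tag{1}$$
We write $\mathcal R_{\mathbb F}(K)$ for the finite set of all the *reduced* polynomials $p_\varepsilon$.

### Previous results

Melvin and Shrestha [MS, Theorem 1.1] showed that $\mathcal R_{\mathbb F_2}(K)$ can have any finite cardinality with $K$ prime. Using connected sums, they also showed that any single polynomial occurs [MS, Theorem 1.2].

Further prime knots with many polynomials come from Sivek's work on Whitehead doubles [Si]. Casey and Henry [CH] found prime knots with arbitrarily many polynomials belonging to a single normal ruling. Lipshitz and Ng [LN] gave knots realizing the sets $\{1,\,1+t^k+t^{k+1}\}$.

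The realization theorem for one polynomial has been extended to higher dimensions by Bourgeois, Sabloff and Traynor [BST], and to bilinearized homology by Bourgeois and Galant [BG]. Bourgeois and Connolly [BC] extended it to integer coefficients, up to extra free rank in degree zero. Recently Capovilla-Searle and Pan [CP] realized every graded ruling polynomial, using Legendrians whose augmentation varieties are disjoint unions of tori.

These results prescribe the homology of one augmentation (or one pair), or they produce special families of sets. To my knowledge, the possible sets $\mathcal R_{\mathbb F}(K)$ had not been characterized.

### New results

**Theorem A.** *For a finite set $\mathcal S\subset\mathbb Z_{\ge0}[t]$ the following are equivalent.*

1. *$\mathcal S=\mathcal R_{\mathbb F}(K)$ for some field $\mathbb F$ and some Legendrian knot $K$.*
2. *All members of $\mathcal S$ have the same value at $t=-1$.*
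3. *Infinitely many hyperbolic knot types contain a Legendrian knot $K$ such that $\mathcal R_{\mathbb F}(K)=\mathcal S$ for every field $\mathbb F$.*

Hyperbolic knots are prime, so Theorem A contains both theorems of Melvin and Shrestha. It prescribes the whole set exactly. For example, there is a hyperbolic Legendrian knot whose Chekanov polynomials are precisely $t+t^{2i}+t^{-2i}$ for $1\le i\le k$, all of total rank three.

Melvin and Shrestha also asked for a complete criterion, computable in polynomial time, for the existence of an augmentation [MS, §1]. There is none unless $\mathrm P=\mathrm{NP}$.

**Theorem B.** *Given a front of a Legendrian knot of rotation number zero, it is NP-complete to decide whether the knot has a graded augmentation to $\mathbb F_2$.*

The main tool is a small tangle, the *box*, with two resolutions. In negative degrees, the set of linearized homologies of a link containing a box is exactly the union of the sets for the two resolutions (Proposition 3.2). We build a link from boxes so that each resolution either has no augmentation or has the negative-degree homology of one prescribed polynomial. A count of components and of $tb$ then gives the right constant terms.

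The box is modelled on the Legendrian $m(9_{46})$ knot, which has two isolated augmentations up to homotopy (see [CP]). The matrices and flagged modules below come from Sivek's bordered algebra [Si] and the Morse complex sequences of Pushkar and Henry [H]. Creating homology by clasping with unknots is familiar from [BST, BG, BC].

## 2. Fronts and their algebras

### 2.1. Words, cables and wires

All links are *graded*: they carry an integer Maslov potential, which at each cusp is one larger on the upper strand than on the lower.

We read a front from left to right as a word, numbering strands from the top. The letter $l_k$ is a left cusp creating strands $k,k+1$, the letter $r_k$ is a right cusp joining them, and $\sigma_k$ is a crossing between them. In a local word, indices are counted from the highest strand involved.

A crossing $c=\sigma_k$ has degree $|c|=\mu_k-\mu_{k+1}$, where the potentials $\mu_i$ are read on its left. We have
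$$tb=\sum_{\text{crossings }c}(-1)^{|c|}-\#\{\text{right cusps}\}.\tag{2}$$

We use the following terms.

- A *cable* is a group of consecutive strands running in parallel. Another strand may cross it, provided it crosses all its strands in succession.
- A *wire* $W$ is a cable of two strands, an upper strand $W^+$ and a lower strand $W^-$, with $\mu(W^+)=\mu(W^-)+1$. The crossing of two wires is the word $X=\sigma_2\sigma_1\sigma_3\sigma_2$.
- A cable is *capped* at one end if its strands are joined in pairs there by cusps, without crossings.
- An *eye* is a component with two cusps and no self-crossing. It is *free* if it has no crossings at all.

By the second and third Legendrian Reidemeister moves, a strand which crosses all the strands on one side of a tangle can be moved across the tangle. We call this *sliding*. In particular, the cap of a cable slides past every strand that crosses the cable, and a free eye is a split unknot.

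The left-right reflection of a word $u$ is written $\bar u$. It is induced by $(x,y,z)\mapsto(-x,-y,z)$. This map is the end of a contact isotopy lifting rotation of the $xy$-plane, and the isotopy preserves differences of Maslov potentials. So reflection preserves all the invariants below.

### 2.2. The algebra

A front is *simple* if all right cusps are at its far right. To make a front simple, treat its right cusps from left to right. Pull each one upwards as a wire across the original strands above it, and then along the top to the far right, staying below the wires already pulled. This is a Legendrian isotopy. It preserves wires, and it preserves subwords containing no right cusp, up to a shift of indices. We always compute with the simple front obtained in this way.

Fix $\mathbb F$. The differential graded algebra (DGA) $\mathcal A(\Lambda)$ is the noncommutative algebra freely generated by the crossings, the right cusps $s_i$ of degree $1$, and invertible cycles $\tau_i$ of degree $0$, one for a base point at each right cusp.

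We use the disk count of [N], with signs as in [LN, §2.1], organized as in [Si]. At each vertical slice there is a strictly upper triangular matrix $Q$, where $Q_{ij}$ counts the half-disks to the left of the slice ending on strands $i<j$. It is computed recursively.

- At a left cusp $l_k$, insert two zero rows and columns and set $Q_{k,k+1}=1$.
- At a crossing $c=\sigma_k$, we have $\partial c=Q_{k,k+1}$. The new matrix has $Q'_{k,k+1}=0$ and, for $i<k$ and $j>k+1$,
$$\begin{aligned}Q'_{ik}&=Q_{i,k+1}+Q_{ik}\,c,& Q'_{i,k+1}&=Q_{ik},\\ Q'_{kj}&=Q_{k+1,j},& Q'_{k+1,j}&=Q_{kj}-(-1)^{|c|}c\,Q_{k+1,j}.\end{aligned}\tag{3}$$
The other entries are unchanged.
- At the right end, $\partial s_i=\tau_i+Q_{2i-1,2i}$.

An augmentation is a unital DGA map $\varepsilon:\mathcal A(\Lambda)\to\mathbb F$, with $\mathbb F$ in degree zero. Put $I=\ker\varepsilon$. The linearized complex is the quotient of $I/I^2$ by the classes $\tau_i-\varepsilon(\tau_i)$. These classes are cycles of degree zero, so they do not affect homology in negative degrees. Define
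$$N_\varepsilon(t)=\sum_{d>0}\dim H_{-d}(I/I^2)\,t^d,\qquad \mathcal N(\Lambda)=\{N_\varepsilon:\varepsilon\text{ an augmentation}\}.$$
The polynomial $N_\varepsilon$ depends only on the isomorphism class of the augmented DGA. The set of linearized homologies, and hence $\mathcal N(\Lambda)$, is a Legendrian isotopy invariant of graded links [C, ENS, N]. It is independent of the number and position of base points [NR].

Write $p^+=p-p(0)$. For a knot, (1) gives
$$N_\varepsilon=p_\varepsilon^+,\quad\text{and } p_\varepsilon\text{ is determined by }N_\varepsilon\text{ and }tb.\tag{4}$$

None of the fronts constructed below depends on $\mathbb F$.

### 2.3. Elementary computations

The *value* of a wire in positions $k,k+1$ is $Q_{k,k+1}$. Suppose a group of strands is produced by left cusps alone. Then a wire in this group has value $1$ if its strands come from the same cusp, and value $0$ otherwise.

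**Lemma 2.1.**

(a) *The value of a wire is constant along it.*

(b) *There is no augmentation if a wire of value $0$ ends in a right cusp, or if the two strands of a wire of value $1$ cross each other.*

(c) *If every component is an eye, there is an augmentation.*

(d) *For a split union, $\mathcal N(\Lambda\sqcup\Lambda')=\{N+N':N\in\mathcal N(\Lambda),\,N'\in\mathcal N(\Lambda')\}$. Deleting a free eye does not change $\mathcal N$.*

*Proof.* (a) Only crossings with the wire matter. Suppose a strand crosses it downwards, by $\sigma_k\sigma_{k+1}$. After the first crossing, $Q'_{k,k+1}=0$ and $Q'_{k,k+2}=Q_{k+1,k+2}$. After the second, $Q''_{k,k+1}=Q_{k+1,k+2}$. The upward case follows in the same way from the second row of (3).

(b) In the first case $\partial s_i=\tau_i$ for some $i$. In the second, $\partial c=1$ for some $c$.

(c) Making the front simple preserves the hypothesis. Send all crossings and cusps to $0$ and each $\tau_i$ to $-1$. By (3), $\varepsilon(Q_{ij})$ is $1$ if strands $i<j$ belong to the same eye, and $0$ otherwise. Hence $\varepsilon\partial=0$.

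(d) Stack simple fronts of the two links. The algebra is then a free product, and the linearized complex is a direct sum. A free eye has $\mathcal N=\{0\}$. ∎

A *ring* around $k$ consecutive strands is the word
$$l_1\,\sigma_2\cdots\sigma_{k+1}\,\sigma_{k+1}\cdots\sigma_2\,r_1 .$$
It adds an eye whose lower strand descends across the $k$ strands and returns. The potential $\nu$ of this lower strand can be chosen freely, and we call it the potential of the ring. The two crossings with a strand of potential $\mu$ have degrees $\pm(\nu-\mu)$.

**Lemma 2.2.** *Let $\Lambda$ be one of the following:*

(i) *an eye with any number of successive rings around its upper strand;*

(ii) *an eye with any number of successive rings around its lower strand;*

(iii) *two stacked eyes with one ring around the two middle strands.*

*Then $\mathcal N(\Lambda)$ consists of the single polynomial $\bigl(\sum t^{|\nu-\mu|}\bigr)^+$. The sum is over all pairs of a ring, of potential $\nu$, and a strand it encircles, of potential $\mu$.*

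*Proof.* An augmentation exists by Lemma 2.1(c). Let $\varepsilon$ be any augmentation.

Every crossing of the original front is a cycle. For a ring around one strand, the relevant entry of $Q$ vanishes before the first crossing because the ring has just been created. It vanishes again after that crossing. In case (iii) the crossings are $\sigma_3\sigma_4\sigma_4\sigma_3$, and initially the only nonzero entries are $Q_{14}=Q_{23}=Q_{56}=1$. After the first crossing, $Q_{34}=Q_{35}=Q_{45}=0$. These three entries remain zero through both $\sigma_4$'s.

Making the front simple adds no crossing in case (i). In cases (ii) and (iii) it adds two crossings $z,z'$ for each ring, where the right cusp of the ring passes the top strand. Just before these crossings, number that strand $1$ and the strands of the ring $2,3$. Then
$$\partial z=Q_{12}=0,\qquad \partial z'=Q_{13}\pm zQ_{23}.$$
The wire $(2,3)$ ends in a right cusp, so $\varepsilon(Q_{23})\ne0$. The linearized differential of $z'$ is therefore a nonzero multiple of $z$ plus a combination of crossings to the left of $z$.

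Negative-degree homology is computed by the subcomplex spanned by all crossings. Inside it, the original crossings span a subcomplex with zero differential. The quotient is acyclic, as one sees by filtering the pairs $z,z'$ from left to right. So $N_\varepsilon$ counts the original crossings of negative degree. ∎

## 3. The box

### 3.1. Changes of basis

Let $\mathcal B$ be the DGA generated by the crossings to the left of a slice of a simple front. We encode the matrix $Q$ at that slice as a *flagged module*. This is the free right dg $\mathcal B$-module $M$ with ordered basis $e_1,e_2,\dots$, where
$$|e_i|=-\mu_i,\qquad De_j=-\sum_{i<j}(-1)^{\mu_i}e_iQ_{ij},\qquad D(mb)=(Dm)b+(-1)^{|m|}m\,\partial b .$$
The recursion of §2.2 then takes the following form.

- A left cusp adds a direct summand with basis $g,h$, where $Dh=-(-1)^{\mu(g)}g$. These two vectors are inserted at the appropriate place in the ordered basis.
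- A crossing $c=\sigma_k$ extends scalars to $\mathcal B\langle c\rangle$ and replaces the pair $(e_k,e_{k+1})$ by $(e_{k+1}+e_kc,\ e_k)$. The equation $\partial c=Q_{k,k+1}$ says exactly that $e_{k+1}+e_kc$ is a cycle modulo $e_1,\dots,e_{k-1}$. Writing $D$ in the new basis gives (3).

Let $v$ be the part of the front to the right of the slice. Given any DGA $\mathcal B$ and any flagged module $M$ over it with the correct potentials, the recursion along $v$ defines a DGA $\mathcal A(\mathcal B,M,v)$.

An *isomorphism of flagged modules* is a degree-zero dg module map whose matrix is upper triangular with invertible diagonal entries. These diagonal entries are necessarily cycles.

**Lemma 3.1.** *If $M\cong\widetilde M$ as flagged modules, then $\mathcal A(\mathcal B,M,v)\cong\mathcal A(\mathcal B,\widetilde M,v)$.*

*Proof.* We carry the isomorphism $\varphi$ through the letters of $v$. At a left cusp, extend it by the identity.

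At a crossing or right cusp on strands $k,k+1$, work modulo the first $k-1$ basis vectors and write
$$\varphi(e_k)\equiv\tilde e_k\alpha,\qquad \varphi(e_{k+1})\equiv\tilde e_{k+1}\delta+\tilde e_k\beta ,$$
with $\alpha,\delta$ invertible cycles. The equation $D\varphi=\varphi D$ gives
$$\widetilde Q_{k,k+1}\,\delta=\alpha\, Q_{k,k+1}+\partial\beta .$$

At a crossing, the substitution $\tilde c=(\beta+\alpha c)\delta^{-1}$ therefore identifies the DGAs $\mathcal B\langle\tilde c\rangle$ and $\mathcal B\langle c\rangle$. Since $\varphi(e_{k+1}+e_kc)\equiv(\tilde e_{k+1}+\tilde e_k\tilde c)\delta$, the map $\varphi$ is an isomorphism of the new flagged modules.

At each of the final right cusps, use $\tilde s=(\beta+\alpha s)\delta^{-1}$ and $\tilde\tau=\alpha\tau\delta^{-1}$. ∎

### 3.2. The union formula

The word $Y=l_2\sigma_1\sigma_3\sigma_2$ has one wire on its left and two wires on its right. We grade it so that all three wires have the same potentials. A *box* is any of the words
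$$Y_j=YX^j,\qquad j\ge1.$$
Its two *resolutions* are $l_1$ and $l_3$. In each of them the incoming wire continues as one of the outgoing wires, and the other outgoing wire is capped. The reflection $\bar Y_j$ is also called a box. It merges two wires into one, and its resolutions are $r_1$ and $r_3$.

**Proposition 3.2.** *If $\Lambda'$ and $\Lambda''$ are obtained from $\Lambda$ by resolving one box in its two ways, then*
$$\mathcal N(\Lambda)=\mathcal N(\Lambda')\cup\mathcal N(\Lambda'').$$

*Proof.* By reflection it suffices to treat $Y_j$. This word contains no right cusp, so we may assume $\Lambda=u\,Y\,v$ is simple, with $v$ beginning with $X^j$. Sliding gives $l_1X\sim l_3$ and $l_3X\sim l_1$. Thus $\Lambda'$ and $\Lambda''$ are isotopic to $ul_1v$ and $ul_3v$, in some order.

*Step 1: two cases.* Let $w$ be the value of the incoming wire. Call the crossings of $Y$, in order, $a,b,\xi$. Their degrees are $0,0,1$, and (3) gives
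$$\partial a=\partial b=0,\qquad\partial\xi=w-ab .$$
After $Y$, the nonzero entries of $Q$ on the four outgoing strands are $Q_{12}=b$, $Q_{14}=1$ and $Q_{34}=-a$. The crossings $c_1,\dots,c_4$ of the first $X$ therefore satisfy
$$\partial c_1=0,\qquad\partial c_2=bc_1,\qquad\partial c_3=-c_1a,\qquad\partial c_4=1+c_2a+bc_3 .$$
So every augmentation has $\varepsilon(a)\ne0$ or $\varepsilon(b)\ne0$. Inverting a generator on which $\varepsilon$ is nonzero does not change $I/I^2$. It is therefore enough to identify the two DGAs $\mathcal A(\Lambda)[a^{-1}]$ and $\mathcal A(\Lambda)[b^{-1}]$.

Let $(\mathcal B,M)$ be the DGA and flagged module after $u$. We extend scalars without comment. Let $e,f$ be the basis vectors of the incoming wire, and put $\kappa=-(-1)^{\mu(e)}$. Let $M_0$ be the dg submodule spanned by the basis vectors above $e$, and let $\equiv$ denote congruence modulo $M_0$.

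After $Y$, the module is $M'=M\oplus\langle g,h\rangle$ with $Dh=\kappa g$. Its ordered basis is
$$\dots,\quad g'=g+ea,\quad f'=f+hb+e\xi,\quad e,\quad h,\quad\dots\tag{5}$$
Since $De\equiv0$ and $Df\equiv\kappa ew$, we have
$$D(f+e\xi)\equiv\kappa\,eab,\qquad Df'\equiv\kappa\,g'b .\tag{6}$$
The flagged modules $l_1M$ and $l_3M$ after $ul_1$ and $ul_3$ have the same underlying dg module as $M'$. Their ordered bases are $(\dots,g,h,e,f,\dots)$ and $(\dots,e,f,g,h,\dots)$ respectively.

*Step 2: invert $b$.* Define a dg map $l_1M\to M'$ by the identity on $M$, together with $h\mapsto f'$ and $g\mapsto\kappa Df'$. The images of $g,h,e,f$ are
$$\kappa Df'\equiv g'b,\qquad f',\qquad e,\qquad f=-hb+f'-e\xi .$$
The map is triangular with respect to (5), with diagonal entries $b,1,1,-b$ in these four positions. So $l_1M\cong M'$ as flagged modules.

*Step 3: invert $a$.* Let $\eta:M\to\langle g,h\rangle$ be the right-linear map of degree $1$ given by
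$$\eta(e)=\kappa ha^{-1},\qquad\eta(f)=-\kappa ha^{-1}\xi,$$
and by zero on the other basis vectors. Then $\psi=D\eta+\eta D$ is a dg module map which vanishes on $M_0$. We have $\psi(e)=ga^{-1}$, and (6) gives $\psi(f+e\xi)=hb$.

Define a dg map $l_3M\to M'$ by $1+\psi$ on $M$ and the identity on $\langle g,h\rangle$. The images of $e,f,g,h$ are
$$g'a^{-1},\qquad f'-g'a^{-1}\xi,\qquad -ea+g',\qquad h .$$
The basis vectors above these four are fixed, and those below change by elements of $\langle g,h\rangle$. So $l_3M\cong M'$ as flagged modules.

*Step 4: conclusion.* Lemma 3.1 now gives
$$\mathcal A(\Lambda)[b^{-1}]\cong\mathcal A(ul_1v)\langle a,b^{\pm1},\xi\rangle,\qquad \mathcal A(\Lambda)[a^{-1}]\cong\mathcal A(ul_3v)\langle a^{\pm1},b,\xi\rangle .$$
On each right-hand side the algebra of the resolved link is a sub-DGA, and $\partial a=\partial b=0$, $\partial\xi=w-ab$.

Every augmentation of this sub-DGA extends: send the inverted generator to $1$ and the other one to $\varepsilon(w)$. For any extension, $I/I^2$ is enlarged by two cycles of degree $0$ and one generator of degree $1$. Its homology in negative degrees is unchanged. Hence the augmentations with $\varepsilon(b)\ne0$ contribute exactly $\mathcal N(ul_1v)$, and those with $\varepsilon(a)\neq 0$ contribute exactly $\mathcal N(ul_3v)$. ∎

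For a front with several boxes, it follows that $\mathcal N$ is the union over all ways of resolving every box.

### 3.3. Components and $tb$

**Lemma 3.3.** *Replacing a resolution by a box raises $tb$ by one. As far as components are concerned, it reconnects the cusp arc with one strand of the continuing wire and leaves the other strand connected as before. For a given resolution, either strand can be selected by choosing the parity of $j$.*

*Proof.* The crossings of $Y$ have degrees $0,0,1$, and those of $X$ have degrees $-1,0,0,1$. The claim about $tb$ follows from (2).

For $j$ odd, the upper and lower incoming strands exit in positions $1$ and $4$, and the remaining arc joins $2$ to $3$. For $j$ even, they exit in positions $3$ and $2$, and the remaining arc joins $1$ to $4$. In $l_1$ they exit in positions $3,4$, and in $l_3$ in positions $1,2$. Comparing these connections proves the claim. ∎

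If the two reconnected arcs lie on different components, those components merge.

**Lemma 3.4.** *If a graded link has at least two components, there is a graded link with one fewer component, with $tb$ larger by one, and with the same $\mathcal N$ over every field.*

*Proof.* A first Reidemeister move on a strand of potential $\mu$ creates a left cusp with potentials $(\mu+1,\mu)$ or $(\mu,\mu-1)$, as we choose. By repeating such moves, we find left cusps with equal potentials on two different components.

Pull both cusps to the top and then to the far left, so that the front has the form $l_1l_3v$. Replace it by $l_1Y_1v$. Both resolutions of the new box give the old front. Apply Proposition 3.2 and Lemma 3.3. ∎

The SZ-moves of [CP] play a similar role for ruling polynomials.

## 4. The switch

For $n\ge1$ we define a tangle $\Gamma_n$, the *switch*, with all its ends on the right.

Start with $n+1$ stacked left cusps, whose strands have potentials $0,-1,\dots,-(2n+1)$ from top to bottom. Group the strands as
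$$H,\ W_1,\ \dots,\ W_n,\ H',$$
where $H,H'$ are single strands and each $W_i$ is a wire. Thus $W_i^-$ and $W_{i+1}^+$ come from the same cusp.

Apply a box to each $W_i$, producing an upper wire $A_i$ and a lower wire $B_i$. Now cross wires, never crossing two $A$'s or two $B$'s. First pass to the order $H,B_1,\dots,B_n,A_1,\dots,A_n,H'$, and then to
$$H,\ A_1,\dots,A_n,\ B_1,\dots,B_n,\ H' .$$
This completes $\Gamma_n$. Every $A_i$ has crossed every $B_j$ at least once.

**Lemma 4.1.** *Suppose a link contains $\Gamma_n$ with its boxes resolved, and has an augmentation. Then the resolved switch is Legendrian isotopic, rel ends, to one of the following two tangles consisting only of left cusps.*

- ***Off:*** *each $B_i$ is capped, and the other cusps join $(H,A_1^+)$, $(A_i^-,A_{i+1}^+)$ for $i<n$, and $(A_n^-,H')$.*
- ***On:*** *each $A_i$ is capped, and the other cusps join $(H,B_1^+)$, $(B_i^-,B_{i+1}^+)$ for $i<n$, and $(B_n^-,H')$.*

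*Both tangles arise from resolutions.*

*Proof.* For each $i$, one of $A_i,B_i$ continues $W_i$ and the other is capped. Slide these caps to the right, past all the crossings of the switch. If the continuing wires are all $A$'s, or all $B$'s, no crossing remains and we obtain the two listed tangles.

Otherwise two continuing wires cross. The first such wire crossing is between some $W_i$ and $W_{i+1}$. It begins with a crossing of $W_i^-$ and $W_{i+1}^+$, which form a wire of value $1$. This contradicts Lemma 2.1(b). ∎

We also use a second grouping of the ends of $\Gamma_n$ into cables:
$$U_0=(H,A_1^+),\qquad U_i=(A_i^-,A_{i+1}^+)\ \ (0<i<n),\qquad U_n=(A_n^-,B_1,\dots,B_n,H').$$
For $i<n$, the cable $U_i$ is a wire with potentials $(-2i,-2i-1)$. If the switch is off, all of $U_0,\dots,U_n$ are capped. If it is on, the wires $U_0$ and $B_i$ have value $0$.

## 5. Realizing a prescribed set

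**Proposition 5.1.** *Let $p_0,\dots,p_m\in\mathbb Z_{\ge0}[t]$ have the same value at $-1$. There is a Legendrian knot $K$ with $\mathcal R_{\mathbb F}(K)=\{p_0,\dots,p_m\}$ for every field $\mathbb F$.*

The proof occupies this section. Repetitions are allowed, so we may assume $m\ge1$.

### 5.1. The data

Number the polynomials so that $p_0(1)$ is minimal. Count monomials with multiplicity. Since $p_j(-1)=p_0(-1)$, the polynomial $p_j$ has $n_j=\frac12(p_j(1)-p_0(1))\ge0$ more monomials of even degree than $p_0$, and also $n_j$ more of odd degree. We can therefore write
$$p_0=\sum_{\alpha}t^{d_{\alpha0}},\qquad p_j=\sum_\alpha t^{d_{\alpha j}}+\sum_{\beta=1}^{n_j}\bigl(t^{x_{\beta j}}+t^{y_{\beta j}}\bigr),\tag{7}$$
where $\alpha$ runs from $1$ to $p_0(1)$, $d_{\alpha j}\equiv d_{\alpha0}\pmod2$, each $x_{\beta j}$ is even, and each $y_{\beta j}$ is odd. For $j\ge1$ define the integers
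$$i_{\alpha j}=\tfrac12(d_{\alpha0}+d_{\alpha j})\ge0,\qquad \ell_{\beta j}=\tfrac12(x_{\beta j}+y_{\beta j}+1)\ge1 .$$
Choose integers $k_{\beta j}\ge2$, larger than every $i_{\alpha j}+1$, so that the intervals $[k_{\beta j},\,k_{\beta j}+\ell_{\beta j}]$ are pairwise disjoint. Choose $n\ge1$ larger than all the numbers $i_{\alpha j}$ and $k_{\beta j}+\ell_{\beta j}$.

### 5.2. The link

We build a front $\Lambda=L\,Z\,\bar L$.

**The left part $L$.** Take copies $\Gamma^1,\dots,\Gamma^m$ of $\Gamma_n$, and use superscripts for their strands. Start with $\Gamma^1$, and call its top wire $U_0^1$ the *trunk*. For $j=2,\dots,m$ in turn, insert $\Gamma^j$ immediately below the trunk, and merge the trunk with $U_0^j$ by a reflected box. The outgoing wire is the new trunk.

The ends of $L$, from top to bottom, are the final trunk $V$ followed by the cables
$$U_1^m,\dots,U_n^m,\ \dots,\ U_1^1,\dots,U_n^1 .$$

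**The middle part $Z$.** This is a succession of rings of two kinds.

- *Common rings.* For each $\alpha$, cross the cables $U_i^j$ with one another so that the wires $U^j_i$ with $1\le i\le i_{\alpha j}$, for all $j$ together, form a consecutive group immediately below $V$. Never cross two cables of the same switch. Put a ring of potential $-1-d_{\alpha0}$ around $V^-$ and this group. Then restore the order of the cables by the reflected crossings.
- *Private rings.* For each pair $(\beta,j)$, write $k=k_{\beta j}$ and $\ell=\ell_{\beta j}$. Put a ring of potential $-2k-x_{\beta j}$ around the wires $U_k^j,\dots,U^j_{k+\ell-1}$.

**The right part $\bar L$.** This is the reflection of $L$, except that the exponents in its boxes may be chosen independently. The exponents do not affect the resolutions. We choose them all in §5.4.

### 5.3. The set $\mathcal N(\Lambda)$

We claim that
$$\mathcal N(\Lambda)=\{p_0^+,\dots,p_m^+\}.\tag{8}$$
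By Proposition 3.2, it suffices to examine the links obtained by resolving all the boxes. Consider one that has an augmentation.

*At most one switch in $L$ is on.* By Lemma 4.1 each switch is on or off. Exactly one of the wires $U_0^1,\dots,U_0^m$ continues as $V$, and the others end in right cusps. If $\Gamma^j$ is on, then $U_0^j$ has value $0$, so by Lemma 2.1(b) it is the wire that continues. Hence at most one switch is on.

The $m-1$ wires that end form free eyes, which we delete. The left part becomes one of $m+1$ tangles consisting only of left cusps:

- $L_0$, in which all switches are off and $V$ is capped;
- $L_j$ for $1\le j\le m$, in which only $\Gamma^j$ is on and $V=U_0^j$.

Each of these arises from a resolution. The same analysis applies to the right part by reflection. So $\mathcal N(\Lambda)$ is the union of the sets $\mathcal N(L_jZ\bar L_{j'})$ for $0\le j,j'\le m$.

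*The case $j\ne j'$.* Reflecting if necessary, assume $j\ne0$. The wire $B_1^j$ has value $0$ in $L_j$. It runs through $Z$ inside the cable $U_n^j$, and ends in a right cusp of $\bar L_{j'}$. By Lemma 2.1(b) there is no augmentation.

*The case $j=j'=0$.* All the cables below $V$ are capped at both ends. Slide their left caps through $Z$. These cables and all the private rings become free eyes.

What remains is the eye $V$ with the common rings around its lower strand. That strand has potential $-1$, so ring $\alpha$ has $|\nu-\mu|=d_{\alpha0}$. By Lemma 2.2(ii), $\mathcal N=\{p_0^+\}$.

*The case $j=j'\ge1$.* Slide away the cables of the other switches in the same way. Their private rings become free eyes, and all the crossings between cables disappear. We now drop the superscript $j$.

The eyes made of $H$, $H'$ and the strands $B_i^\pm$ are free, and we delete them. We are left with a stack of eyes $A_1,\dots,A_n$ and the following rings:

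- common ring $\alpha$ encircles $A_1,\dots,A_i$ and $A_{i+1}^+$, where $i=i_{\alpha j}$;
- private ring $\beta$ encircles $A_k^-$, then $A_{k+1},\dots,A_{k+\ell-1}$, then $A_{k+\ell}^+$, where $k=k_{\beta j}$ and $\ell=\ell_{\beta j}$.

Consider $A_1$ together with the common rings that encircle only $A_1^+$. Every other common ring encircles both strands of $A_1$. So this sublink slides through all the other common rings and splits off. Repeat with $A_2,A_3,\dots$, until all common rings are used.

This produces split links of type (i) in Lemma 2.2. In them, ring $\alpha$ encircles a strand of potential $-2i_{\alpha j}-1$, and
$$\nu-\mu=(-1-d_{\alpha0})+(2i_{\alpha j}+1)=d_{\alpha j}.$$

By the choice of the $k_{\beta j}$, the eyes meeting a private ring meet no other ring. The eyes $A_{k+1},\dots,A_{k+\ell-1}$ slide out of that ring, leaving a split link of type (iii). The two encircled strands have potentials $-2k$ and $-2k-2\ell+1$. The corresponding values of $\nu-\mu$ are
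$$-x_{\beta j}\qquad\text{and}\qquad -x_{\beta j}+2\ell-1=y_{\beta j}.$$
Lemma 2.1(d), Lemma 2.2 and (7) give $\mathcal N=\{p_j^+\}$. This proves (8).

### 5.4. Components and constant terms

Let $\rho$ be the number of rings, and let $q=2mn+2(m-1)$ be the number of boxes. Consider the resolution in which all switches are off and $U_0^1$ continues as the trunk on both sides. Apart from the rings, its components are:

- the trunk $V$;
- for each $j\ge2$, a component $E_0^j$ in $L$ and a component $\bar E_0^j$ in $\bar L$, formed by the wires $U_0^j$;
- for each $j\ge 1$ and $1\le i\le n$, the component $E_i^j$ containing $(A_i^j)^-$, and the component $B_i^j$.

There are $q+1$ of these. Put $E_0^1=V$.

By §5.3, this resolution is isotopic to a front of $q+1+\rho$ eyes whose only crossings have degrees $\pm d_{\alpha0}$, one pair for each $\alpha$. By (2) it has $tb=2p_0(-1)-(q+1+\rho)$. Lemma 3.3 then gives
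$$tb(\Lambda)=2p_0(-1)-1-\rho .$$

Using Lemma 3.3, choose the exponents of the boxes as follows.

- The box on $W_i^j$ in $L$ reconnects $B_i^j$ with the upper strand of $A_i^j$, which lies on $E_{i-1}^j$.
- The corresponding box in $\bar L$ reconnects $B_i^j$ with the lower strand of $A_i^j$, which lies on $E_i^j$.
- The boxes on the trunk, with any exponents, reconnect $E_0^j$ and $\bar E_0^j$ with $V$.

Regard the $q+1$ components as vertices and these $q$ reconnections as edges. The graph is connected, so it is a tree. Performed one at a time, the reconnections therefore always merge distinct components. Thus $\Lambda$ has exactly $1+\rho$ components.

Apply Lemma 3.4 exactly $\rho$ times. The result is a knot $K$ with
$$tb(K)=2p_0(-1)-1,\qquad\mathcal N(K)=\{p_0^+,\dots,p_m^+\}.$$
By (1), every reduced polynomial of $K$ takes the value $p_0(-1)$ at $-1$, as does every $p_j$. By (4), the reduced polynomials of $K$ are exactly $p_0,\dots,p_m$. This proves Proposition 5.1. ∎

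## 6. Making the knot hyperbolic

We use three results from three-manifold topology. Call a compact orientable three-manifold *excellent* if it is irreducible, boundary-irreducible, atoroidal and anannular.

**(H1)** Let $M$ be a compact connected orientable three-manifold with no sphere in its boundary. Every properly embedded arc in $M$ is homotopic, rel endpoints, to one with excellent exterior (Myers [My, Theorem 1.1]).

**(H2)** Let $E$ be excellent with boundary of genus two. Remove from $\partial E$ three annuli whose cores form a pants decomposition. The result has a complete finite-volume hyperbolic metric whose boundary consists of two totally geodesic thrice-punctured spheres. This is Thurston's hyperbolization theorem for acylindrical pared manifolds; see [Mo].

**(H3)** All but finitely many Dehn fillings on one cusp of a finite-volume hyperbolic three-manifold are hyperbolic. Along any sequence of distinct slopes, the cores of the filling tori are eventually geodesics whose lengths tend to zero [T].

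**Proposition 6.1.** *Let $K$ be a Legendrian knot of rotation number zero. Infinitely many hyperbolic knot types contain a Legendrian knot $K'$ with $tb(K')=tb(K)$ and $\mathcal R_{\mathbb F}(K')=\mathcal R_{\mathbb F}(K)$ for every $\mathbb F$.*

*Proof.* Let $O$ be a free eye, split from $K$. By (H1) there is an arc $\gamma$ from $O$ to $K$ such that the exterior $E$ of the graph $K\cup\gamma\cup O$ in $S^3$ is excellent.

*The Legendrian knots.* Slide the endpoints of $\gamma$ and use Legendrian approximation to put it in the following position. It first follows a Legendrian arc with generic front, which leaves the left cusp of $O$ heading left and arrives, heading left, just below a left cusp of $K$. It then follows a short vertical segment to that cusp.

Push the cusp of $O$ along the Legendrian arc, so that it trails a thin wire. This is a Legendrian isotopy of $K\sqcup O$. Passing a strand is a second Reidemeister move. Turning at a cusp of the arc is a first Reidemeister move: it replaces the tip $l_1$ by $l_1l_3\sigma_2r_3$ or $l_1l_3\sigma_2r_1$, or is the reflection of such a replacement.

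Afterwards there are two stacked left cusps $l_1l_3$, one on each component. The link together with the short segment between these cusps is smoothly isotopic to $K\cup\gamma\cup O$.

Choose the Maslov potential on $O$ so that the two cusps have equal potentials. For $j\ge1$, let $K_j$ be obtained by replacing them with $l_1Y_j$. Both resolutions of this box are $K\sqcup O$. By Proposition 3.2 and Lemma 3.3, $K_j$ is a knot with $\mathcal N(K_j)=\mathcal N(K)$ and $tb(K_j)=tb(K)$. By (4), $\mathcal R_{\mathbb F}(K_j)=\mathcal R_{\mathbb F}(K)$.

*Their smooth types.* The tangle $l_1Y_j$ is rational. Record a rational tangle by its slope vector $\pm(x,y)$, with $(1,0)$ for the stacked cusps $l_1l_3$ and $(0,1)$ for the nested cusps $l_1l_2$. Appending a crossing acts in the standard way:
$$\sigma_1,\sigma_3:(x,y)\mapsto(x+y,\,y),\qquad\sigma_2:(x,y)\mapsto(x,\,y-x).$$
So $l_1Y$ has vector $\pm(-2,1)$, and $X$ acts by $(x,y)\mapsto-(x-2y,\,y)$. Hence $l_1Y_j$ has vector $\pm(-2j-2,1)$ and is smoothly isotopic to $l_1l_2\sigma_1^{-2j-2}$.

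Let $K_*$ be the smooth knot obtained by inserting $l_1l_2$ instead. It is a band sum of $K$ and $O$ along $\gamma$. Let $\Delta$ be a small disk meeting the band in a cocore, and let $C=\partial\Delta$. We have shown that $K_j$ is obtained from $K_*$ by $j+1$ full twists along $\Delta$. So the exteriors of the $K_j$ are Dehn fillings of the exterior of $K_*\cup C$, along distinct slopes on $C$.

*Hyperbolicity.* Cut the exterior of $K_*\cup C$ along the twice-punctured disk $\Delta\setminus K_*$. A regular neighbourhood of $K_*\cup\Delta$ is isotopic to one of $K\cup\gamma\cup O$, so the result is $E$. Its boundary consists of two copies of the punctured disk and three annuli coming from the boundary tori.

Give it the metric of (H2). Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so we may reglue by an isometry, as in Adams [A]. Thus $K_*\cup C$ is a hyperbolic link.

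By (H3), $K_j$ is hyperbolic for all large $j$, and the length of its shortest closed geodesic tends to zero. So infinitely many knot types occur. ∎

**Proof of Theorem A.** The implication (3)⇒(1) is trivial, and (1)⇒(2) follows from equation (1). For nonempty $\mathcal S$, the implication (2)⇒(3) follows from Propositions 5.1 and 6.1. For $\mathcal S=\varnothing$, apply Proposition 6.1 to a stabilized unknot of rotation number zero, which has no augmentation. ∎

## 7. Proof of Theorem B

The input is a front given as a word. The problem is in NP. Indeed, the front can be made simple in polynomial time. Given values in $\mathbb F_2$ for its degree-zero crossings, the recursion (3) computes the matrices $\varepsilon(Q)$, and so checks $\varepsilon\partial=0$, in polynomial time.

For hardness we reduce from Exact Cover, which is NP-complete [K]. We use it in the following transposed form. Given nonempty sets $C_1,\dots,C_n\subset\{1,\dots,m\}$, decide whether some $T\subset\{1,\dots,m\}$ satisfies $|T\cap C_i|=1$ for every $i$.

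Stack $m$ copies $\Gamma^1,\dots,\Gamma^m$ of $\Gamma_n$. Regard $H$, $H'$ and the wires $A_i,B_i$ of each copy as cables. For $i=1,\dots,n$ in turn, append the following tangle.

1. Cross cables, never two of the same switch, until the wires $B_i^j$ with $j\in C_i$ are consecutive. These wires have equal potentials.
2. Merge them into one wire using $|C_i|-1$ reflected boxes.
3. Cross the two strands of that wire twice.
4. Append the reflection of steps 1 and 2.

Finally, close the front with the reflection of the stack of switches. Call the resulting link $\Lambda$.

Suppose $\Lambda$ has an augmentation. By Proposition 3.2, so does some link obtained by resolving all its boxes. By Lemma 4.1 each switch on its left is on or off. Let $T$ be the set of $j$ for which $\Gamma^j$ is on.

When $B_i^j$ reaches the $i$th tangle, it has value $0$ if $j\in T$ and value $1$ otherwise. Among the wires with $j\in C_i$, all but one end in right cusps. By Lemma 2.1(b) these have value $1$. The strands of the remaining wire cross, so that wire has value $0$. Hence $|T\cap C_i|=1$.

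Conversely, suppose $T$ is a solution. On both sides, resolve $\Gamma^j$ as on for $j\in T$ and as off otherwise. In the $i$th tangle, resolve the boxes so that the wire indexed by $T\cap C_i$ passes through to its original position. Make the switches crossingless as in Lemma 4.1.

Every component now has two cusps. Each crossing is either between strands of different switches, or between $(B_i^j)^+$ and $(B_i^j)^-$ with $j\in T$. In both cases the two strands lie on different components. So every component is an eye, and Lemma 2.1(c) gives an augmentation. By Proposition 3.2, $\Lambda$ has one too.

Now apply Lemma 3.4 repeatedly to turn $\Lambda$ into a knot. This preserves the existence of an augmentation, and the knot has rotation number zero because it is graded. The word for $\Lambda$ has polynomial length, and its potentials have size $O(n)$. Each use of Lemma 3.4 needs $O(n)$ first Reidemeister moves, pulls two cusps across polynomially many strands, and adds one box $Y_1$. So the reduction runs in polynomial time. ∎
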